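\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LL}{\widetilde{\Lambda}}
\newcommand{\brho}{\breve{\varrho}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
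\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chara}{char}

\title[Quiver Heisenberg algebras and left approximations]
{Quiver Heisenberg algebras: an exact criterion for left $\rad^{n}$-approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herschend and Minamoto asked when the $n$-th power of the central element of a quiver Heisenberg algebra gives a minimal left approximation with respect to the $n$-th power of the radical. We answer this for all quivers, objects and exponents, in any characteristic and without assuming that the weight is regular. The condition is the non-degeneracy of an explicit weighted sum over paths in the Auslander-Reiten quiver. We deduce that for a Dynkin quiver a generic weight works in every characteristic. For the Kronecker quiver this fails in every positive characteristic, even for projective modules. Finally, we show that a single weight works for all objects and exponents whenever a regular weight exists at all.
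\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quiver Heisenberg algebras and $\rad^{n}$-approximations}

Let $\kk$ be an algebraically closed field, $Q$ a finite connected acyclic quiver and $A=\kk Q$. We write $\sfD$ for the bounded derived category of finite dimensional $A$-modules and $T$ for its inverse Auslander-Reiten (AR) translation.

The \emph{quiver Heisenberg algebra} (QHA) of a weight $v\in\kk Q_{0}$ is the following central extension of the preprojective algebra:
\[
\Lambda=\frac{\kk[z]\overline{Q}}{(\rho_{i}-v_{i}ze_{i}\mid i\in Q_{0})},
\qquad
\rho_{i}=\sum_{\alpha\in Q_{1}}e_{i}(\alpha\alpha^{*}-\alpha^{*}\alpha)e_{i}.
\]
It is graded by $\deg\alpha=0$ and $\deg\alpha^{*}=\deg z=1$. If $Q$ is Dynkin with Coxeter number $h$, let $\cW_{Q}$ be the set of weights with no zero coordinate and $N_{Q}=\{1,\dots,h-2\}$. Otherwise let $\cW_{Q}=\kk Q_{0}$ and $N_{Q}=\{1,2,\dots\}$.

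For $v\in\cW_{Q}$, Herschend-Minamoto \cite{HM} study a graded dg-algebra $\LL$ with $H^{0}(\LL)=\Lambda$, the derived QHA. If $Q$ is non-Dynkin, one may take $\LL=\Lambda$. We abbreviate $\LL_{n}\otimes^{\mathbb{L}}_{A}M$ to $\LL_{n}M$. Multiplication by $z^{n}$ and the projection to the derived preprojective algebra give natural morphisms
\[
M\xrightarrow{\ \varrho^{n}_{M}\ }\LL_{n}M\xrightarrow{\ \pi_{n,M}\ }T^{n}M
\qquad (M\in\sfD).
\]
The weight defines a linear form $\chi$ on the Grothendieck group by
\[
\chi(M)=\sum_{i\in Q_{0}}\sum_{j\in\ZZ}(-1)^{j}v_{i}\dim e_{i}H^{j}(M).
\]
It is called \emph{regular} if $\chi(M)\neq0$ for every indecomposable $M$.

A \emph{left $\rad^{n}$-approximation} of $M$ is a morphism $M\to Z$ in $\rad^{n}$ through which all morphisms in $\rad^{n}(M,-)$ factor. Right approximations are defined dually. For regular $v$ and $n\in N_{Q}$, the $\rad^{n}$-approximation theorem \cite[Theorem 1.22]{HM} says that $\pi_{n,M}$ is a minimal right $\rad^{n}$-approximation, and that \emph{some} morphism $M\to\LL_{n}M$ is a minimal left $\rad^{n}$-approximation. Whether $\varrho^{n}_{M}$ is such a morphism is \cite[Problem 1.24]{HM}. In this paper we determine the set
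\[
\cL_{M,n}:=\{v\in\cW_{Q}\mid \varrho^{n}_{M}\text{ is a minimal left $\rad^{n}$-approximation}\}.
\]
By additivity it is enough to consider indecomposable $M$.

\subsection{Preceding results}

The case $n=1$ is the universal AR-triangle of \cite{HM}, which Minamoto \cite{Mi} has extended to smooth proper dg-algebras. For $n\geq2$ the following is shown in \cite{HM}.
\begin{enumerate}[(1)]
\item A regular weight need not lie in $\cL_{M,2}$, but it does if $\chi(M)+\chi(TM)\neq0$ (Proposition 1.27, Theorem 10.12).
\item Suitable eigenvectors of the Coxeter transformation lie in $\cL_{M,n}$ (Theorem 11.4).
\item A generic weight lies in $\cL_{M,n}$ if $\chara\kk=0$, or if $Q$ is of type $A_{r}$ and $\chara\kk$ does not divide $r+1$ (Theorems 13.1 and 14.1).
\end{enumerate}
That paper leaves open the necessity of the condition in (1), explicit equations for $n\geq3$, and the openness of $\cL_{M,n}$.

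For Dynkin $Q$, regular $v$, $M=Ae_{i}$ and $n=h-2$, the problem asks whether $z^{h-2}e_{i}\neq0$. Over $\mathbb{C}$, Etingof-Rains \cite{ER} proved this for generic $v$ and for $v=(1,\dots,1)$. Etingof-Latour-Rains \cite{ELR} expressed the trace of $z^{h-2}e_{i}$ as a sum, over chains in the root poset, of products of inverses of roots. Their formula is the closest precedent for Definition \ref{def: G} below.

\subsection{Our results $1/2$: the criterion}

Let $\Gamma$ be the AR-quiver of $\sfD$. For all vertices $X,Y$ we fix a bijection $a\mapsto a^{+}$ from the arrows $X\to Y$ to the arrows $Y\to TX$. Paths in $\Gamma$ are composed from right to left. Let $V_{n}(M,N)$ be the space spanned by the paths of length $n$ from $M$ to $N$, modulo the ideal generated by the mesh relations $\sum_{a}a^{+}a$, where $a$ runs over the arrows starting from a given vertex. We set
\[
S_{n}(M):=\{N\mid V_{n}(M,N)\neq0\}.
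\]
This set is finite. For $n\in N_{Q}$ it is found by the usual knitting algorithm (Proposition \ref{prop: mesh}).

\begin{definition}\label{def: G}
Assume that $\chi$ has no zero on $S_{1}(M)\cup\dots\cup S_{n-1}(M)$. We set
\[
G_{n}(M,N):=\sum_{p}\frac{p\otimes p}{\chi(X_{1})\chi(X_{2})\cdots\chi(X_{n-1})}
\ \in\ V_{n}(M,N)\otimes V_{n}(M,N),
\]
where $p$ runs over the paths $M\to X_{1}\to\dots\to X_{n-1}\to N$ which are non-zero in $V_{n}(M,N)$.
\end{definition}

In a basis of $V_{n}(M,N)$, the tensor $G_{n}(M,N)$ is a symmetric matrix. We call it \emph{non-degenerate} if this matrix is invertible. Our main theorem is the following.

\begin{theorem}\label{thm: main}
Let $M\in\sfD$ be indecomposable, $n\in N_{Q}$ and $v\in\cW_{Q}$.
\begin{enumerate}[(1)]
\item The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\chi(L)\neq0$ for all $L\in S_{0}(M)\cup\dots\cup S_{n-1}(M)$.
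\item $\pi_{n,M}$ is a minimal right $\rad^{n}$-approximation.
\item $\varrho^{n}_{M}$ belongs to $\rad^{n}$.
\end{enumerate}
If they hold, then some morphism $M\to\LL_{n}M$ is a minimal left $\rad^{n}$-approximation.
\item The morphism $\varrho^{n}_{M}$ is a minimal left $\rad^{n}$-approximation if and only if \textup{(a)} holds and $G_{n}(M,N)$ is non-degenerate for all $N\in S_{n}(M)$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is essentially \cite[Theorem 8.2]{HM}, which we use. Thus (1) shows that the hypothesis of that theorem is sharp. By (2), after clearing denominators, $\cL_{M,n}$ is the non-vanishing locus in $\cW_{Q}$ of one homogeneous polynomial over the prime field. In particular it is Zariski open, which settles the question in \cite[Remark 12.3]{HM}.

\subsection{Our results $2/2$: weights which satisfy the criterion}

For Dynkin quivers we remove all assumptions on the characteristic from the genericity theorem.

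\begin{theorem}\label{thm: Dynkin}
Let $Q$ be a Dynkin quiver and let $\chara\kk$ be arbitrary. The weights $v$ such that $\varrho^{n}_{M}$ is a minimal left $\rad^{n}$-approximation for all $M\in\sfD$ and all $n\in N_{Q}$ form a dense open subset of $\kk Q_{0}$.
\end{theorem}

In characteristic zero we obtain explicit weights, such as $v=(1,\dots,1)$.

\begin{theorem}\label{thm: positive}
Assume that all $v_{i}$ are positive elements of an ordered subfield of $\kk$. Let $M\in\sfD$ be indecomposable. Then $v\in\cL_{M,n}$ for all $n\in N_{Q}$ in each of the following cases.
\begin{enumerate}[(1)]
\item $Q$ is non-Dynkin and $M$ is a preprojective or regular module.
\item Every vertex of $Q$ is a sink or a source, and $M$ is arbitrary.
\end{enumerate}
\end{theorem}

The next theorem covers every pair $(Q,\kk)$ for which the hypothesis of \cite[Problem 1.24]{HM} can be met.

\begin{theorem}\label{thm: existence}
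The following conditions are equivalent.
\begin{enumerate}[(1)]
\item There is a regular weight.
\item There is a regular weight such that $\varrho^{n}_{M}$ is a minimal left $\rad^{n}$-approximation for all $M\in\sfD$ and all $n\in N_{Q}$.
\item $Q$ is Dynkin or $\chara\kk=0$.
\end{enumerate}
\end{theorem}

For wild quivers, the weight in (2) is the eigenvector found in \cite{HM}. For extended Dynkin quivers no regular eigenvector exists \cite[Proposition 13.3]{HM}, and we construct an integral weight instead.

\subsection{Examples: $A_{4}$-quiver and $2$-Kronecker quiver}

For $n=2$ the complement of $\cL_{M,n}$ is cut out by linear forms (Corollary \ref{cor: two}). For $n=3$ this is no longer so: an irreducible quadric appears for the $A_{4}$-quiver (Example \ref{ex: A4}).

Let $Q$ be the $2$-Kronecker quiver, $M$ an indecomposable preprojective module and $\chara\kk=p>0$. Then $\cL_{M,n}\neq\emptyset$ if and only if $n+1=cp^{e}$ with $1\leq c<p$ and $e\geq0$ (Proposition \ref{prop: Kronecker}). So Theorem \ref{thm: Dynkin} does not extend to all quivers, even for projective $M$.

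\subsection{Question: non-Dynkin quivers in positive characteristic}

Let $Q$ be non-Dynkin and $\chara\kk>0$, so that no weight is regular. Theorem \ref{thm: main} still decides each instance. Is there a closed description of the pairs $(M,n)$ with $\cL_{M,n}\neq\emptyset$? We only have the example above and the sufficient condition of Corollary \ref{cor: generic}.

\subsection{Organization of the paper}

Section \ref{sec: mesh} identifies $V_{n}(M,N)$ with two radical layers at the same time. Section \ref{sec: approx} proves Theorem \ref{thm: main}. Section \ref{sec: Dynkin} proves Theorem \ref{thm: Dynkin} by evaluating $G_{n}$ on the hyperplane $\chi(M)=0$. Section \ref{sec: explicit} makes the criterion explicit in several cases. Section \ref{sec: zero} proves Theorems \ref{thm: positive} and \ref{thm: existence}.

\subsection{Notations and Conventions}

We replace $\sfD$ by a skeleton, so that the vertices of $\Gamma$ are the indecomposable objects. For an endomorphism $u$ of an indecomposable object, $\overline{u}\in\kk$ is its class modulo the radical. We set $\irr^{m}=\rad^{m}/\rad^{m+1}$, where $\rad^{m}=\Hom$ for $m\leq0$. The dimension vector of $X$ is $[X]\in\ZZ Q_{0}$. When $M$ is fixed, we write $V_{m}(N)$, $G_{m}(N)$, $S_{m}$ for $V_{m}(M,N)$, $G_{m}(M,N)$, $S_{m}(M)$, and put $V_{-1}=0$. For the shape of $\Gamma$ we refer to \cite{Ha}.

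\section{Radical layers and the mesh category}\label{sec: mesh}

The aim of this section is Proposition \ref{prop: mesh}. No weight is involved.

\subsection{Radical layers}

Every object of $\sfD$ has minimal left and right $\rad^{m}$-approximations. They are recognized as follows.

\begin{lemma}[{\cite[Theorem 2.5 and Section 2.4]{HM}}]\label{lem: basis}
A morphism $\phi\in\rad^{m}(M,Z)$ is a minimal left $\rad^{m}$-approximation if and only if, for every indecomposable $N$, the components of $\phi$ at the copies of $N$ in an indecomposable decomposition of $Z$ give a basis of $\irr^{m}(M,N)$. The dual statement holds for right approximations.
\end{lemma}

If $Q$ is Dynkin, there is a function $\ell$ from the vertices of $\Gamma$ to $\ZZ$ which increases by $1$ along each arrow. It satisfies
\begin{equation}\label{eq: level}
\ell(X[1])=\ell(X)+h
\end{equation}
by \cite[Lemma 3.10]{HM}. Every radical morphism is a sum of composites of irreducible morphisms. Hence $\irr^{m}(X,Y)=\Hom(X,Y)$ if $m=\ell(Y)-\ell(X)$, and $\irr^{m}(X,Y)=0$ otherwise.

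\begin{lemma}\label{lem: layers}
Let $M$ be indecomposable, $m\in N_{Q}$ and $X\to E\to TX\to X[1]$ an AR-triangle. Then the following sequences are exact:
\begin{gather}
0\to\irr^{m-2}(M,X)\to\irr^{m-1}(M,E)\to\irr^{m}(M,TX)\to0,\label{eq: layer1}\\
0\to\irr^{m-2}(TX,M)\to\irr^{m-1}(E,M)\to\irr^{m}(X,M)\to0.\label{eq: layer2}
\end{gather}
\end{lemma}

\begin{proof}
By duality it suffices to treat \eqref{eq: layer1}. Let $Q$ be Dynkin. All terms vanish unless $\ell(TX)-\ell(M)=m$, and then they are the full $\Hom$-spaces. The connecting morphism of the triangle induces zero on $\Hom(M,TX)$ unless $TX=M$, and on $\Hom(M[1],TX)$ unless $TX=M[1]$. Both exceptions are excluded by $0<m<h$ and \eqref{eq: level}.

Let $Q$ be non-Dynkin. All terms vanish unless $M$ and $X$ lie in the same component of $\Gamma$. Applying a shift and a power of $T$, we may then assume that $M$, $X$, $E$ and $TX$ are modules. There are no morphisms of negative degree between modules, so the powers of the radical of $\sfD$ restrict to those of the module category. We now use the radical layers theorem of Igusa-Todorov \cite{IT} (see also \cite{Iy}). It says that an AR-sequence over a finite dimensional $\kk$-algebra induces exact sequences
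\[
0\to\rad^{m-2}(M,X)\to\rad^{m-1}(M,E)\to\rad^{m}(M,TX)\to0\qquad(m\geq1).
\]
The quotient of the sequence for $m$ by the sequence for $m+1$ is \eqref{eq: layer1}.
\end{proof}

Let $\phi\in\rad^{m}(X,Z)$ and $\psi\in\rad^{m}(Z,X')$, and let $N$ be indecomposable. Decompose $Z$ into indecomposables, and let $\phi_{j}:X\to N$ and $\psi_{j}:N\to X'$ be the components at the copies of $N$. We set
\[
\{\phi,\psi\}_{N}:=\sum_{j}\phi_{j}\otimes\psi_{j}\ \in\ \irr^{m}(X,N)\otimes\irr^{m}(N,X').
\]
For any $\zeta:Z\to Z'$ and $\psi'\in\rad^{m}(Z',X')$ we have
\begin{equation}\label{eq: balanced}
\{\zeta\phi,\psi'\}_{N}=\{\phi,\psi'\zeta\}_{N}.
\end{equation}
Indeed, radical components of $\zeta$ do not contribute, so both sides equal $\sum_{j,l}\overline{\zeta_{lj}}\,\phi_{j}\otimes\psi'_{l}$. The case $\zeta=\id$ shows that $\{\phi,\psi\}_{N}$ does not depend on the decomposition.

\subsection{Normalized AR-triangles}

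Serre duality gives linear forms $t_{X}:\Hom(TX,X[1])\to\kk$. The pairing $(u,w)\mapsto t_{X}(u[1]w)$ between $\End(X)$ and $\Hom(TX,X[1])$ is perfect, and
\begin{equation}\label{eq: cyclic}
t_{X}(w\,T(u))=t_{Y}(u[1]\,w)\qquad(u:X\to Y,\ w:TY\to X[1]).
\end{equation}
In terms of the pairing of \cite[Appendix B]{HM}, we take $t_{X}(w)=-\langle\id_{X},w[-1]\rangle$.

For indecomposable $X$, define $\delta_{X}:TX\to X[1]$ by $t_{X}(u[1]\delta_{X})=\overline{u}$ for all $u\in\End(X)$. By \eqref{eq: cyclic}, we also have $t_{X}(\delta_{X}u')=\overline{u'}$ for all $u'\in\End(TX)$. An exact triangle
\begin{equation}\label{eq: normalized}
X\xrightarrow{\ f\ }E\xrightarrow{\ g\ }TX\xrightarrow{\ \delta_{X}\ }X[1]
\end{equation}
is an AR-triangle by Happel's criterion \cite[I.4]{Ha}. We call it \emph{normalized}, and set
\[
\omega_{X,Y}:=\{f,g\}_{Y}\in\irr^{1}(X,Y)\otimes\irr^{1}(Y,TX).
\]
Two normalized triangles are isomorphic by an isomorphism which is the identity on $X$ and $TX$. So $\omega_{X,Y}$ is well defined by \eqref{eq: balanced}. It is a non-degenerate tensor by Lemma \ref{lem: basis}.

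For all $X,Y$, choose a basis $\{f_{a,0}\}$ of $\irr^{1}(X,Y)$ indexed by the arrows $a:X\to Y$. Since $a\mapsto a^{+}$ permutes the arrows of $\Gamma$, the equations
\begin{equation}\label{eq: bases}
\omega_{X,Y}=\sum_{a:X\to Y}f_{a,m}\otimes f_{a^{+},m+1}
\end{equation}
recursively define such bases $\{f_{a,m}\}$ for all $m\geq0$. For each $m$ we can write $E=\bigoplus_{a:X\to Y}Y$ in \eqref{eq: normalized} so that the components of $f$ and $g$ have the classes $f_{a,m}$ and $f_{a^{+},m+1}$. The next lemma compares neighbouring meshes.

\begin{lemma}\label{lem: sign}
For every arrow $a$ and every $m\geq0$ we have $f_{a^{++},m+2}=-T(f_{a,m})$.
\end{lemma}

\begin{proof}
Fix vertices $X,Y$, and let $a,b$ denote arrows $X\to Y$. Decompose \eqref{eq: normalized} as above, with inclusions $i_{a}:Y\to E$ and projections $p_{a}:E\to Y$. Take also a normalized triangle
\[
Y\xrightarrow{\ f'\ }E'\xrightarrow{\ g'\ }TY\xrightarrow{\ \delta_{Y}\ }Y[1].
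\]
Decompose $E'$ so that the components of $f'$ and $g'$ at the copies of $TX$ have the classes $f_{a^{+},m+1}$ and $f_{a^{++},m+2}$. Let $p'_{a}:E'\to TX$ be the projections.

Fix $b$. The radical morphism $T(p_{b}f):TX\to TY$ is of the form $g'j$ with $j:TX\to E'$. Hence
\[
T(f_{b,m})=\sum_{a}\overline{p'_{a}j}\ f_{a^{++},m+2}.
\]
Now fix $a$. The radical morphism $gi_{a}:Y\to TX$ is of the form $sf'$ with $s:E'\to TX$. The morphisms $sf'$ and $p'_{a}f'$ have the same class in $\irr^{1}(Y,TX)$. The components of $f'$ at $TX$ are linearly independent in this space, so $s-p'_{a}$ is radical.

Complete $(i_{a},s)$ to a morphism from the triangle $(f',g',\delta_{Y})$ to the rotated triangle $(g,\delta_{X},-f[1])$. This gives $w:TY\to X[1]$ with
\[
wg'=\delta_{X}s,\qquad -f[1]\,w=i_{a}[1]\,\delta_{Y}.
\]
Using \eqref{eq: cyclic}, we obtain
\[
\begin{split}
\overline{p'_{a}j}=t_{X}(\delta_{X}sj)=t_{X}\bigl(w\,T(p_{b}f)\bigr)
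&=t_{Y}\bigl((p_{b}f)[1]\,w\bigr)\\
&=-t_{Y}\bigl((p_{b}i_{a})[1]\,\delta_{Y}\bigr)=-\overline{p_{b}i_{a}}.
\end{split}
\]
This is $-1$ if $a=b$ and $0$ otherwise.
\end{proof}

\subsection{Two realizations of the mesh category}

Fix an indecomposable $M$. By the definition of $V_{m}$, for $m\geq1$ and every vertex $X$ we have an exact sequence
\begin{equation}\label{eq: mesh}
V_{m-2}(X)\xrightarrow{\ \iota=(a)\ }\bigoplus_{a:X\to L}V_{m-1}(L)\xrightarrow{\ \kappa=(a^{+})\ }V_{m}(TX)\to0.
\end{equation}
To a path $p$ of length $m$ from $M$ to $N$ we attach elements $\Phi_{m}(p)\in\irr^{m}(M,N)$ and $\Psi_{m}(p)\in\irr^{m}(N,T^{m}M)$. Both are $\id_{M}$ for the trivial path, and for an arrow $a$ we set
\begin{equation}\label{eq: PhiPsi}
\Phi_{m}(ap)=f_{a,m-1}\,\Phi_{m-1}(p),\qquad
\Psi_{m}(ap)=T(\Psi_{m-1}(p))\,f_{a^{+},m}.
\end{equation}
That the mesh category describes the radical layers is classical (see \cite{Ha,IT,Iy}). What we need is that these two particular maps satisfy the same relations.

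\begin{proposition}\label{prop: mesh}
For $m\in N_{Q}$, the rules \eqref{eq: PhiPsi} induce isomorphisms
\[
\Phi_{m}:V_{m}(N)\xrightarrow{\ \cong\ }\irr^{m}(M,N),\qquad
\Psi_{m}:V_{m}(N)\xrightarrow{\ \cong\ }\irr^{m}(N,T^{m}M),
\]
and the map $\iota$ in \eqref{eq: mesh} is injective.
\end{proposition}

\begin{proof}
The maps $\Phi_{m}$ and $\Psi_{m}$ send bases to bases for $m=0,1$. Let $m\geq2$, write $N=TX$, and use induction.

Under $\Phi_{m-2}$ and $\Phi_{m-1}$, the map $\iota$ becomes $\phi\mapsto(f_{a,m-2}\phi)_{a}$. By \eqref{eq: layer1} this is injective, and its cokernel is the map $(\phi_{a})\mapsto\sum_{a}f_{a^{+},m-1}\phi_{a}$ onto $\irr^{m}(M,TX)$. Comparing with \eqref{eq: mesh}, we see that $\Phi_{m}$ is well defined and bijective.

Under $T\Psi_{m-2}$ and $\Psi_{m-1}$, the map $\iota$ becomes
\[
\irr^{m-2}(TX,T^{m-1}M)\to\bigoplus_{a:X\to L}\irr^{m-1}(L,T^{m-1}M),\qquad
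\psi\mapsto(\psi f_{a^{+},m-1})_{a}.
\]
By \eqref{eq: layer2} its cokernel is the map $(\psi_{a})\mapsto\sum_{a}\psi_{a}f_{a,m-2}$ onto $\irr^{m}(X,T^{m-1}M)$. Compose this with the isomorphism $-T$ onto $\irr^{m}(TX,T^{m}M)$. By Lemma \ref{lem: sign} the composite is $(\psi_{a})\mapsto\sum_{a}T(\psi_{a})f_{a^{++},m}$, which is the rule \eqref{eq: PhiPsi} for the arrows $a^{+}$. So $\Psi_{m}$ is well defined and bijective.
\end{proof}

\section{Minimal right and left $\rad^{n}$-approximations}\label{sec: approx}

In this section we prove Theorem \ref{thm: main}. We fix $M$, $n$ and $v$ as in its statement.

\subsection{Preparations}

We write $\varrho_{X}=\varrho^{1}_{X}$ and $\pi_{X}=\pi_{1,X}$. We use three results of \cite{HM}.

\begin{enumerate}[(H1)]
\item (Theorem 5.5, Lemmas 6.12 and 7.5.) For indecomposable $X$ there is an exact triangle
\[
X\xrightarrow{\ \varrho_{X}\ }\LL_{1}X\xrightarrow{\ \pi_{X}\ }TX\xrightarrow{\ \varepsilon_{X}\ }X[1]
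\]
such that $t_{X}(u[1]\varepsilon_{X})=\chi(X)\overline{u}$ for all $u\in\End(X)$. That is, $\varepsilon_{X}=\chi(X)\delta_{X}$.

\item (Corollary 6.20, Lemma 7.7.) There are natural morphisms $\brho_{m,X}:\LL_{m-1}X\to\LL_{m}X$ and $\zeta_{m,X}:\LL_{1}\LL_{m-1}X\to\LL_{m}X$, given by multiplication by $z$ and by the product of $\LL$. They satisfy $\varrho^{m}_{X}=\brho_{m,X}\varrho^{m-1}_{X}$ and
\begin{gather*}
\pi_{m,X}\,\brho_{m,X}=0,\qquad \brho_{m,X}=\zeta_{m,X}\,\varrho_{\LL_{m-1}X},\\
\pi_{m,X}\,\zeta_{m,X}=T(\pi_{m-1,X})\,\pi_{\LL_{m-1}X}.
\end{gather*}

\item (Theorem 8.2.) Let $m\in N_{Q}$. If $\chi$ has no zero on the indecomposable summands of $\LL_{j}M$ for $0\leq j<m$, then $\pi_{m,M}$ is a minimal right $\rad^{m}$-approximation.
\end{enumerate}

If $\chi(X)\neq0$, then the triangle in (H1) is isomorphic to $(\chi(X)\varrho_{X},\pi_{X},\delta_{X})$, which is therefore a normalized AR-triangle. Hence $\varrho_{X}$ is radical and
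\begin{equation}\label{eq: one step}
\{\varrho_{X},\pi_{X}\}_{Y}=\chi(X)^{-1}\omega_{X,Y}.
\end{equation}
We also note that Definition \ref{def: G} amounts to the recursion
\begin{equation}\label{eq: recursion}
G_{1}(N)=\sum_{a:M\to N}a\otimes a,\qquad
G_{m+1}(N)=\sum_{L\in S_{m}}\ \sum_{a:L\to N}\frac{(a\otimes a)\,G_{m}(L)}{\chi(L)}.
\end{equation}

\subsection{Main Proposition}

\begin{proposition}\label{prop: tensor}
Assume condition \textup{(a)} of Theorem \ref{thm: main}. Then the following hold for $1\leq m\leq n$.
\begin{enumerate}[(1)]
\item $\pi_{m,M}$ is a minimal right $\rad^{m}$-approximation, and $\LL_{m}M\cong\bigoplus_{N}N^{\oplus\dim V_{m}(N)}$.
\item $\varrho^{m}_{M}$ belongs to $\rad^{m}$.
\item For every indecomposable $N$,
\[
\{\varrho^{m}_{M},\pi_{m,M}\}_{N}=\chi(M)^{-1}(\Phi_{m}\otimes\Psi_{m})\bigl(G_{m}(N)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
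We use induction on $m$. For $0\leq j<m$, the indecomposable summands of $\LL_{j}M$ are the members of $S_{j}$. So (H3) applies, and (1) follows from Lemma \ref{lem: basis} and the bijectivity of $\Psi_{m}$.

Write $Z=\LL_{m-1}M=\bigoplus_{j}L_{j}$ with $L_{j}\in S_{m-1}$. By naturality, $\varrho_{Z}=\bigoplus_{j}\varrho_{L_{j}}$ and $\pi_{Z}=\bigoplus_{j}\pi_{L_{j}}$. In particular $\varrho_{Z}$ is radical, and (2) follows from $\varrho^{m}_{M}=\zeta_{m,M}\varrho_{Z}\varrho^{m-1}_{M}$.

Let $\phi_{j}:M\to L_{j}$ and $\psi_{j}:L_{j}\to T^{m-1}M$ be the components of $\varrho^{m-1}_{M}$ and $\pi_{m-1,M}$. By (H2), \eqref{eq: balanced}, \eqref{eq: one step} and \eqref{eq: bases},
\[
\begin{split}
\{\varrho^{m}_{M},\pi_{m,M}\}_{N}
&=\{\varrho_{Z}\varrho^{m-1}_{M},\ T(\pi_{m-1,M})\pi_{Z}\}_{N}\\
&=\sum_{j}\{\varrho_{L_{j}}\phi_{j},\ T(\psi_{j})\pi_{L_{j}}\}_{N}\\
&=\sum_{j}\frac{1}{\chi(L_{j})}\sum_{a:L_{j}\to N}f_{a,m-1}\phi_{j}\otimes T(\psi_{j})f_{a^{+},m}.
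\end{split}
\]
For $m=1$ this is (3). For $m\geq2$, the sum of the tensors $\phi_{j}\otimes\psi_{j}$ with $L_{j}=L$ is $\{\varrho^{m-1}_{M},\pi_{m-1,M}\}_{L}$. So (3) follows from the induction hypothesis, \eqref{eq: PhiPsi} and \eqref{eq: recursion}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\subsubsection{The case where \textup{(a)} holds}

Proposition \ref{prop: tensor} gives (b) and (c). The multiplicity of $N$ in $\LL_{n}M$ is $\dim V_{n}(N)=\dim\irr^{n}(M,N)$. So by Lemma \ref{lem: basis}, $\LL_{n}M$ is the target of a minimal left $\rad^{n}$-approximation of $M$.

Let $\phi_{j}$ and $\psi_{j}$ be the components of $\varrho^{n}_{M}$ and $\pi_{n,M}$ at the copies of $N$. By (b), the $\psi_{j}$ form a basis of $\irr^{n}(N,T^{n}M)$. Hence the $\phi_{j}$ form a basis of $\irr^{n}(M,N)$ if and only if $\sum_{j}\phi_{j}\otimes\psi_{j}$ is non-degenerate. By Propositions \ref{prop: mesh} and \ref{prop: tensor}(3), this holds if and only if $G_{n}(N)$ is non-degenerate. Now Lemma \ref{lem: basis} gives (2) in this case.

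\subsubsection{The case where \textup{(a)} fails}

We show that (b) and (c) fail, which completes the proof of both parts. Let $m<n$ be minimal such that $\chi(L)=0$ for some $L\in S_{m}$. After a shift we may assume that $L$ is a module.

By Crawley-Boevey \cite[Theorem 3.3]{CB}, an $A$-module extends to a module over the deformed preprojective algebra $\Lambda/(z-1)$ if and only if $\chi$ vanishes on all its direct summands. Fix such an extension of $L$. The complex $\LL_{j}L$ has no cohomology in positive degrees, so the action of $\Lambda$ gives morphisms
\[
\mu_{j}:\LL_{j}L\to H^{0}(\LL_{j}L)=\Lambda_{j}\otimes_{A}L\to L.
\]
A morphism from such a complex to a module is determined by its effect on $H^{0}$. Since $z$ acts on $L$ as $1$, we have $\mu_{0}=\id$ and $\mu_{j}\brho_{j,L}=\mu_{j-1}$.

By Proposition \ref{prop: mesh} there is $\phi\in\rad^{m}(M,L)\setminus\rad^{m+1}(M,L)$. Put $u_{j}=\mu_{j}\circ\LL_{j}\phi:\LL_{j}M\to L$. By naturality $u_{j}\brho_{j,M}=u_{j-1}$, and hence
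\[
u_{j}\varrho^{j}_{M}=\phi\qquad(j\geq0).
\]
Since $n\geq m+1$, the case $j=n$ shows that (c) fails.

By the minimality of $m$ and Proposition \ref{prop: tensor}(2), we have $\varrho^{m}_{M}\in\rad^{m}$. So $u_{m}$ is not radical, and it has a section $s:L\to\LL_{m}M$. Put $s'=\brho_{n,M}\cdots\brho_{m+1,M}\,s$. Then $u_{n}s'=\id_{L}$ and $\pi_{n,M}s'=0$. Thus $\pi_{n,M}$ vanishes on a non-zero direct summand of $\LL_{n}M$, and (b) fails. \qed

\section{QHA of Dynkin type}\label{sec: Dynkin}

The aim of this section is to prove Theorem \ref{thm: Dynkin}. A weight with $\chi(M)=0$ never lies in $\cL_{M,n}$. But Definition \ref{def: G} does not divide by the value of $\chi$ at the starting point, so we may use such a weight to show that $\det G_{n}$ is not identically zero.

\subsection{The hyperplane $\chi(M)=0$}

We regard a symmetric tensor $H\in U\otimes U$ as a map $U^{*}\to U$. If it is invertible, then $H^{-1}$ is a non-degenerate symmetric bilinear form on $U$.

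\begin{lemma}\label{lem: quotient}
Let $H$ be invertible and $\kappa:U\to V$ a surjective linear map. Then $(\kappa\otimes\kappa)H$ is non-degenerate if and only if the form $H^{-1}$ is non-degenerate on $\Ker\kappa$.
\end{lemma}

\begin{proof}
The tensor in question is the map $\kappa H\kappa^{*}$, and $H\kappa^{*}$ maps $V^{*}$ isomorphically onto $(\Ker\kappa)^{\perp}$.
\end{proof}

\begin{proposition}\label{prop: hyperplane}
Let $M$ be indecomposable, $n\in N_{Q}$ and $v\in\kk Q_{0}$. Assume that $\chi(M)=0$ and that $\chi$ has no zero on $S_{1}\cup\dots\cup S_{n}$. Then $G_{n}(N)$ is non-degenerate for all $N$.
\end{proposition}

The splitting \eqref{eq: splitting} below is the device behind the reflection functors of Crawley-Boevey and Holland \cite{CBH}.

\begin{proof}
Put $H_{0}(M)=1\otimes1$, and $H_{j}(X)=\chi(X)^{-1}G_{j}(X)$ for $X\in S_{j}$ and $1\leq j\leq n$. Whenever $H_{j}(X)$ is invertible, we give $V_{j}(X)$ the form $H_{j}(X)^{-1}$, and we denote adjoints by $\dagger$. We prove the following by induction on $m=0,\dots,n$: the tensors $H_{j}(X)$ are invertible for $j\leq m$, and
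\begin{equation}\label{eq: out}
\sum_{a:X\to Y}a^{\dagger}a=\chi(TX)\id\quad\text{on }V_{j}(X)\qquad(j<m).
\end{equation}
Here $X$ is any vertex, and the sum is over all arrows starting from $X$.

The case $m=0$ is trivial. Assume the statement for some $m<n$. The adjoint of $a:V_{m-1}(W)\to V_{m}(X)$ is $H_{m-1}(W)a^{*}H_{m}(X)^{-1}$, where $a^{*}$ is the transpose. So \eqref{eq: recursion} gives
\begin{equation}\label{eq: in}
\sum_{a:W\to X}aa^{\dagger}=\chi(X)\id\quad\text{on }V_{m}(X),
\end{equation}
where the sum is over all arrows ending at $X$. For $m=0$ the left hand side is zero, and \eqref{eq: in} holds because $\chi(M)=0$.

For a vertex $W$, consider the exact sequence \eqref{eq: mesh}:
\[
V_{m-1}(W)\xrightarrow{\ \iota\ }U=\bigoplus_{a:W\to X}V_{m}(X)\xrightarrow{\ \kappa\ }V_{m+1}(TW)\to0.
\]
Let $H=\bigoplus_{a}H_{m}(X)$, and give $U$ the form $H^{-1}$. Then $G_{m+1}(TW)=\kappa H\kappa^{*}$ by \eqref{eq: recursion}, and $\iota^{\dagger}\iota=\chi(TW)\id$ by \eqref{eq: out}. If $V_{m+1}(TW)\neq0$, then $\chi(TW)\neq0$, so the form is non-degenerate on $\Image\iota=\Ker\kappa$. By Lemma \ref{lem: quotient}, $H_{m+1}(TW)$ is invertible.

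Whether or not $V_{m+1}(TW)$ is zero, we now have $\kappa\kappa^{\dagger}=\chi(TW)\id$ and $U=\Image\iota\oplus\Image\kappa^{\dagger}$. Evaluating on the two summands, and using $\kappa\iota=0$ and $\iota^{\dagger}\kappa^{\dagger}=0$, we find
\begin{equation}\label{eq: splitting}
\kappa^{\dagger}\kappa+\iota\iota^{\dagger}=\chi(TW)\id_{U}.
\end{equation}
The diagonal block of \eqref{eq: splitting} at an arrow $a:W\to X$ is
\[
(a^{+})^{\dagger}a^{+}+aa^{\dagger}=\chi(TW)\id\quad\text{on }V_{m}(X).
\]
Fix $X$ and sum over all arrows $a$ ending at $X$. Then $a^{+}:X\to TW$ runs over all arrows starting from $X$. The right hand sides add up to $(\chi(X)+\chi(TX))\id$, since $\chi$ is additive on the AR-triangle starting from $X$. Subtracting \eqref{eq: in} gives \eqref{eq: out} for $j=m$.
\end{proof}

\begin{corollary}\label{cor: generic}
Let $Q$ be any quiver, $M$ indecomposable and $n\in N_{Q}$. Assume that $[M]$ and $[L]$ are linearly independent in $\kk Q_{0}$ for each $L\in S_{1}\cup\dots\cup S_{n}$. Then $\cL_{M,n}$ is a dense open subset of $\kk Q_{0}$.
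\end{corollary}

\begin{proof}
Let $\Omega\subset\kk Q_{0}$ be the open set where $\chi$ has no zero on $S_{1}\cup\dots\cup S_{n}$. By the assumption, and since $\kk$ is infinite, $\Omega$ meets the hyperplane $\chi(M)=0$. By Proposition \ref{prop: hyperplane}, the regular function $\prod_{N\in S_{n}}\det G_{n}(N)$ on $\Omega$ is not identically zero. Its non-vanishing locus meets the dense open set $\{v\in\cW_{Q}\mid\chi(M)\neq0\}$. So $\cL_{M,n}$ is non-empty and open by Theorem \ref{thm: main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: Dynkin}}

Up to shift there are only finitely many pairs $(M,n)$ with $M$ indecomposable. So it suffices to check the assumption of Corollary \ref{cor: generic}.

Let $L\in S_{m}(M)$ with $1\leq m\leq h-2$. By \eqref{eq: level}, $L$ is not a shift of $M$. By Gabriel's theorem, $\alpha=[M]$ and $\beta=[L]$ are roots with $\beta\neq\pm\alpha$. So they are linearly independent over $\QQ$, which settles the case $\chara\kk=0$.

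Let $\chara\kk=p>0$. The symmetrized Euler form $(-,-)$ is even and positive definite. Since $(\alpha,\alpha)=2$, the vector $\alpha$ is non-zero modulo $p$. If $\alpha$ and $\beta$ were dependent modulo $p$, then $\beta=c\alpha+p\gamma$ with $c\in\ZZ$ and $\gamma\in\ZZ Q_{0}$. Comparing Gram determinants gives
\[
4-(\alpha,\beta)^{2}=p^{2}\bigl(2(\gamma,\gamma)-(\alpha,\gamma)^{2}\bigr).
\]
The last factor is positive and congruent to $0$ or $3$ modulo $4$. So the right hand side is at least $12$, a contradiction. \qed

\section{Explicit equations}\label{sec: explicit}

\subsection{Left $\rad^{2}$-approximations}

\begin{corollary}\label{cor: two}
Assume that $2\in N_{Q}$, and let $M\to E\to TM\to M[1]$ be an AR-triangle. A weight $v\in\cW_{Q}$ lies in $\cL_{M,2}$ if and only if $\chi(M)\neq0$, $\chi(E)\neq0$ and $\chi(L)\neq0$ for every indecomposable summand $L$ of $E$.
\end{corollary}

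\begin{proof}
The first and third conditions together are condition (a) of Theorem \ref{thm: main}. Assume them. If $N\neq TM$, then the paths of length $2$ form a basis of $V_{2}(N)$, in which $G_{2}(N)$ is diagonal and invertible. The space $V_{2}(TM)$ is the quotient of the span of the paths by the single vector $\sum_{a}a^{+}a$. Give this span the form for which distinct paths are orthogonal and a path through $L$ has square $\chi(L)$. Then $\sum_{a}a^{+}a$ has square $\chi(E)$, and Lemma \ref{lem: quotient} applies.
\end{proof}

\begin{remark}
For regular weights, this shows that the sufficient condition $\chi(E)\neq0$ of \cite[Theorem 10.12]{HM} is necessary. For other weights, the condition on the summands of $E$ has to be added to the hypotheses of that theorem.
\end{remark}

\subsection{Type $A$ and regular modules}

The following lattice path sums occur in the theory of hook formulas for skew shapes, where their symmetry in the variables is known \cite{MPP,PP}. We include a short evaluation.

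\begin{lemma}\label{lem: lattice}
Let $x_{0},\dots,x_{c}\in\kk$ be pairwise distinct and different from $y_{0},\dots,y_{d}\in\kk$. Let $\gamma$ run over the lattice paths from $(0,0)$ to $(c,d)$ with steps $(1,0)$ and $(0,1)$. Then
\[
\sum_{\gamma}\prod_{(i,j)\in\gamma}\frac{1}{y_{j}-x_{i}}
=\sum_{i=0}^{c}\ \prod_{i'\neq i}\frac{1}{x_{i}-x_{i'}}\ \prod_{j=0}^{d}\frac{1}{y_{j}-x_{i}}.
\]
\end{lemma}

\begin{proof}
The right hand side is the sum $R(c,d)$ of the residues at $x_{0},\dots,x_{c}$ of the function $\prod_{i\leq c}(t-x_{i})^{-1}\prod_{j\leq d}(y_{j}-t)^{-1}$. From $y_{d}-x_{c}=(y_{d}-t)+(t-x_{c})$ we get
\[
(y_{d}-x_{c})R(c,d)=R(c,d-1)+R(c-1,d).
\]
Here $R(-1,d)=0$, $R(0,-1)=1$, and $R(c,-1)=0$ for $c>0$ by the residue theorem. The left hand side is determined by the same recursion.
\end{proof}

Consider a component of $\Gamma$ which is $\ZZ A_{r}$, $\ZZ A_{\infty}$ or a tube, and put $r=\infty$ in the last two cases. This covers the quivers of type $A_{r}$ and all regular modules. Label the vertices $X(i,j)$ with $0<j-i\leq r$, periodically in the case of a tube, so that the arrows increase $i$ or $j$ by $1$. Choose $x_{i}\in\kk$ with $x_{i+1}-x_{i}=\chi(X(i,i+1))$. Additivity on meshes gives $\chi(X(i,j))=x_{j}-x_{i}$.

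\begin{proposition}\label{prop: typeA}
Let $v$ be regular, $M=X(a,b)$ and $n\in N_{Q}$. Then $v\in\cL_{M,n}$ if and only if
\[
\sum_{i=a}^{c}\ \prod_{\substack{j\in[a,c]\cup[b,d]\\ j\neq i}}\frac{1}{x_{i}-x_{j}}\neq0
\]
for all $c,d$ with $a\leq c<b\leq d\leq a+r$ and $c+d=a+b+n$.
\end{proposition}

\begin{proof}
The mesh relations say that the squares anticommute and that the paths of length $2$ between consecutive boundary vertices vanish. Hence $S_{n}(M)$ consists of the vertices $N=X(c,d)$ with $c,d$ as stated. These are distinct, since the numbers $d-c$ are. The paths of length $n$ from $M$ to $N$ are the lattice paths in the rectangle $[a,c]\times[b,d]$. Up to sign, each is the same generator of the one-dimensional space $V_{n}(N)$. The signs cancel in $p\otimes p$. So $G_{n}(N)$ is $\chi(M)\chi(N)$ times the path sum of Lemma \ref{lem: lattice} for this rectangle. The lemma applies because $x_{a},\dots,x_{d}$ are pairwise distinct by regularity.
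\end{proof}

\begin{example}\label{ex: A4}
Let $Q$ be a linearly oriented $A_{4}$-quiver and $M$ the projective module with dimension vector $(1,1,0,0)$. Then $M=X(0,2)$ and $v_{i}=x_{i}-x_{i-1}$. For $n=3$ the only pair is $(c,d)=(1,4)$. Put $y_{1}=v_{2}$, $y_{2}=v_{2}+v_{3}$ and $y_{3}=v_{2}+v_{3}+v_{4}$. A regular weight lies in $\cL_{M,3}$ if and only if $\prod_{j}(y_{j}+v_{1})\neq\prod_{j}y_{j}$, that is,
\[
v_{1}^{2}+v_{1}(y_{1}+y_{2}+y_{3})+y_{1}y_{2}+y_{1}y_{3}+y_{2}y_{3}\neq0.
\]
This quadric is irreducible, as its restriction to $v_{1}=0$ is.
\end{example}

\subsection{Extended Dynkin type $A$}\label{subsec: affine}

Let $Q$ be of extended Dynkin type $A$. By Geigle-Lenzing \cite{GL}, $\sfD$ is equivalent to the derived category of a weighted projective line with at most two weighted points. Its indecomposable objects are the shifts of line bundles and of indecomposable sheaves of finite length. The line bundles $\mathcal{O}(i\vec{x}+j\vec{y})$ form one component of $\Gamma$. From each of them start two arrows $\sfx$ and $\sfy$, which increase $i$ and $j$ respectively, and $T$ is the twist by $\vec{x}+\vec{y}$.

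We take $\sfx^{+}=\sfy$ and $\sfy^{+}=\sfx$, so that the mesh relations read $\sfx\sfy+\sfy\sfx=0$. For a line bundle $M$, the monomials $\sfx^{c}\sfy^{d}$ with $c+d=n$ form a basis of $\bigoplus_{N}V_{n}(N)$, and every path equals one of them up to sign. So all $G_{n}(N)$ are diagonal in this basis. The entry at $\sfx^{c}\sfy^{d}$ is a sum over the lattice paths from $(0,0)$ to $(c,d)$.

\begin{proposition}\label{prop: Kronecker}
Let $Q$ be the $2$-Kronecker quiver, $M$ an indecomposable preprojective or preinjective module and $\chara\kk=p>0$. Then $\cL_{M,n}\neq\emptyset$ if and only if $n+1=cp^{e}$ with $1\leq c<p$ and $e\geq0$.
\end{proposition}

\begin{proof}
Up to shift $M$ is a line bundle. Here $\vec{x}=\vec{y}$, so each $S_{m}$ consists of a single object $X_{m}$. The two coordinates of $[X_{m}]$ differ by $1$, so condition (a) holds for generic $v$. We have
\[
G_{n}(X_{n})=\frac{1}{\chi(X_{1})\cdots\chi(X_{n-1})}\sum_{j=0}^{n}\binom{n}{j}\,\sfx^{j}\sfy^{n-j}\otimes\sfx^{j}\sfy^{n-j}.
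\]
By Lucas' theorem, all $\binom{n}{j}$ are prime to $p$ exactly for the stated values of $n$.
\end{proof}

For $p=2$ we get $\cL_{M,2}=\emptyset$ and $\cL_{M,3}\neq\emptyset$. Thus $\varrho^{n}_{M}$ can be a minimal left $\rad^{n}$-approximation although the corresponding statement for $n-1$ is false.

\section{Minimal left $\rad^{n}$-approximations for a fixed weight}\label{sec: zero}

\subsection{Positivity}

\begin{proposition}\label{prop: signs}
Let $v\in\cW_{Q}$ have coordinates in an ordered subfield $F$ of $\kk$, and let $n\in N_{Q}$. Assume that for each $0\leq m<n$ the values of $\chi$ on $S_{m}(M)$ are all positive or all negative. Then $v\in\cL_{M,n}$.
\end{proposition}

\begin{proof}
The space $V_{n}(N)$ and the tensor $G_{n}(N)$ are defined over $F$. For a linear form $\xi$ on $V_{n}(N)$ defined over $F$, we have
\[
(\xi\otimes\xi)G_{n}(N)=\sum_{p}\frac{\xi(p)^{2}}{\chi(X_{1})\cdots\chi(X_{n-1})}.
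\]
All denominators have the same sign, and the paths span $V_{n}(N)$. So $G_{n}(N)$ is definite, and Theorem \ref{thm: main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: positive}]
The form $\chi$ is positive on non-zero modules. In case (1), all successors of $M$ in $\Gamma$ are modules, so Proposition \ref{prop: signs} applies.

In case (2), by (1) and a shift we may assume that $M$ lies in the component $\{T^{j}P_{i}\mid j\in\ZZ,\ i\in Q_{0}\}$, where $P_{i}=Ae_{i}$. By the assumption on $Q$, we can choose $\ell(P_{i})\in\{0,1\}$ so that $\ell(T^{j}P_{i})=\ell(P_{i})+2j$ increases by $1$ along each arrow. The object $T^{j}P_{i}$ is a non-negative shift of a module if and only if $j\geq0$, that is, if and only if $\ell(T^{j}P_{i})\geq0$.

If $Q$ is non-Dynkin, the objects with $\ell\geq0$ are modules, and those with $\ell<0$ are modules shifted by $[-1]$. If $Q$ is Dynkin, \eqref{eq: level} shows that the objects with $jh\leq\ell<(j+1)h$ are modules shifted by $[j]$. In both cases the sign of $\chi(X)$ depends only on $\ell(X)$. Since $\ell$ is constant on each $S_{m}(M)$, Proposition \ref{prop: signs} applies again.
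\end{proof}

\subsection{A $3$-adic argument}

\begin{proposition}\label{prop: affine}
Let $\chara\kk=0$ and let $Q$ be of extended Dynkin type $A$. Then some regular weight $v\in\ZZ Q_{0}$ lies in $\cL_{M,n}$ for all indecomposable $M$ and all $n\geq1$.
\end{proposition}

\begin{proof}
We use the description in Section \ref{subsec: affine}. Let $\deg$ be the integer-valued degree, which vanishes on $\mathcal{O}$ and is positive on non-zero sheaves of finite length. Define $v$ by
\[
\chi=\operatorname{rank}+3\deg.
\]
Then $\chi$ is positive on non-zero sheaves of finite length, and congruent to $1$ modulo $3$ on line bundles. So $v$ is regular, and Proposition \ref{prop: signs} handles the sheaves of finite length.

Let $M$ be a line bundle. Put $s=3\deg\mathcal{O}(\vec{x})$ and $s'=3\deg\mathcal{O}(\vec{y})$. The diagonal entry of $G_{n}(N)$ at $\sfx^{c}\sfy^{d}$ is $\chi(M)\chi(N)F(\chi(M))$, where
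\[
F(u)=\sum_{\gamma}\prod_{(i,j)\in\gamma}\frac{1}{u+is+js'}
\]
and $\gamma$ runs over the lattice paths from $(0,0)$ to $(c,d)$. It suffices to show that $F$ has no zero on $\ZZ_{3}^{\times}$.

Put $(D_{s}f)(u)=(f(u)-f(u+s))/s$. Then $D_{s'}^{d}(u^{-1})=d!\prod_{j=0}^{d}(u+js')^{-1}$. Lemma \ref{lem: lattice} with $x_{i}=-is$ and $y_{j}=u+js'$ gives the identity of rational functions
\[
F(u)=\frac{1}{c!\,s^{c}}\sum_{i=0}^{c}(-1)^{i}\binom{c}{i}\prod_{j=0}^{d}\frac{1}{u+is+js'}
=\frac{1}{c!\,d!}\,D_{s}^{c}D_{s'}^{d}(u^{-1}).
\]
Let $R$ be the $3$-adic completion of $\ZZ_{3}[u^{-1}]$. Its elements define functions on $\ZZ_{3}^{\times}$, and it is stable under $\partial=d/du$. By Taylor's formula,
\[
D_{s}=-B_{s}\partial,\qquad\text{where}\quad B_{s}=\sum_{m\geq0}\frac{s^{m}}{(m+1)!}\,\partial^{m}.
\]
Since $3$ divides $s$, the $3$-adic valuation of $s^{m}/(m+1)!$ is at least $m/2$. So $B_{s}$ is a well-defined operator on $R$ which commutes with $\partial$ and is the identity modulo $3$. The same holds for $s'$. Therefore
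\[
F(u)=\binom{n}{c}B_{s}^{c}B_{s'}^{d}(u^{-n-1})\ \in\ \binom{n}{c}\bigl(u^{-n-1}+3R\bigr),
\]
and this function has no zero on $\ZZ_{3}^{\times}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: existence}}

The implication (2)$\Rightarrow$(1) is trivial.

For (1)$\Rightarrow$(3), suppose that $Q$ is non-Dynkin and $\chara\kk=p>0$. Then $Q$ has a subquiver of extended Dynkin type, not necessarily full. A homogeneous tube of this subquiver contains an indecomposable representation whose dimension vector is $p$ times the minimal imaginary root. Its extension by zero is an indecomposable $A$-module on which $\chi$ vanishes for every $v$.

For (3)$\Rightarrow$(2), first let $Q$ be Dynkin. Roots are non-zero in $\kk Q_{0}$, so the regular weights form a dense open set, and Theorem \ref{thm: Dynkin} applies. Now let $\chara\kk=0$. Extended Dynkin type $A$ is Proposition \ref{prop: affine}.

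The other extended Dynkin quivers are trees. For a tree $Q$, reflection functors give a triangle equivalence from $\sfD$ to the derived category of an orientation $Q'$ in which every vertex is a sink or a source. Pull back the form $\chi$ of the weight $(1,\dots,1)$ of $Q'$. This gives a regular weight $v\in\ZZ Q_{0}$. The criterion of Theorem \ref{thm: main} depends only on $\Gamma$ and $\chi$, so $v$ has the required property by Theorem \ref{thm: positive}(2).

The wild case is contained in \cite{HM}. By \cite[Proposition 13.3(3)]{HM} there is a regular weight with $\chi\circ T=\lambda\chi$, where $1+\lambda+\dots+\lambda^{m-1}\neq0$ for all $m\geq1$. By \cite[Theorem 11.4]{HM} such a weight lies in $\cL_{M,n}$ for all indecomposable $M$ and all $n\geq2$. The case $n=1$ holds for every regular weight. \qed

\end{document}
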